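# A short proof of the equivalence between bifibrations, correspondences and profunctors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the four main theorems of Stevenson's *Model structures for correspondences and bifibrations*, for arbitrary simplicial sets $A$ and $B$. The model structure for bifibrations is obtained by listing the simplices of a prism. The same list shows that the diagonal functor from correspondences to bifibrations has an explicit left Quillen partner in the opposite direction. To see that the two are inverse equivalences, it is enough to evaluate them on a point and on an edge.

## 1. Introduction

Let $A$ and $B$ be simplicial sets. A horn $\Lambda^n_k\subset\Delta^n$ over $A\times B$, with $n\ge 1$, is *bivariant* if one of the following holds:

- $0<k<n$;
- $k=0$, and the first edge $\Delta^{\{0,1\}}$ has degenerate image in $B$;
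- $k=n$, and the last edge $\Delta^{\{n-1,n\}}$ has degenerate image in $A$.

A *bifibration* is a map $X\to A\times B$ with the right lifting property against the bivariant horns [Lu, §2.4.7].

A *correspondence* is a map $Y\to\Delta^1$ with fibre $B$ over $0$ and fibre $A$ over $1$. The morphisms of $\mathrm{Corr}(A,B)$ are the maps over $\Delta^1$ that are the identity on both fibres. We abbreviate
$$\mathrm{Biv}=\mathrm{sSet}_{/A\times B},\qquad \mathrm{Corr}=\mathrm{Corr}(A,B),\qquad \mathrm{Cov}=\mathrm{sSet}_{/B^{op}\times A},$$
and give $\mathrm{Cov}$ the covariant model structure. Define $a^*\colon \mathrm{Corr}\to\mathrm{Cov}$ and $d^*,\Gamma\colon\mathrm{Corr}\to\mathrm{Biv}$ by
$$(a^*Y)_n=\mathrm{Hom}_{\Delta^1}((\Delta^n)^{op}\star\Delta^n,Y),\qquad (d^*Y)_n=\mathrm{Hom}_{\Delta^1}(\Delta^n\star\Delta^n,Y),$$
$$(\Gamma Y)_n=\mathrm{Hom}_{\Delta^1}(\Delta^n\times\Delta^1,Y).$$
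The structure maps are given by restriction to the two fibres. There are adjunctions $a_!\dashv a^*\dashv a_*$, $d^*\dashv d_*$ and $C\dashv\Gamma$ (see §6).

**Theorem.** *Let $A$ and $B$ be arbitrary simplicial sets.*

1. *$\mathrm{Biv}$ has a left proper combinatorial model structure whose cofibrations are the monomorphisms and whose fibrant objects are the bifibrations.*
2. *$\mathrm{Corr}$ has a left proper combinatorial model structure whose cofibrations are the monomorphisms, and in which $Y$ is fibrant if and only if $Y\to B\star A$ is an inner fibration. If $A$ and $B$ are $\infty$-categories, then $Y$ is fibrant if and only if it is an $\infty$-category, and the weak equivalences are the categorical equivalences.*
3. *The adjunctions $a_!\dashv a^*$ and $a^*\dashv a_*$ are Quillen equivalences.*
4. *The adjunctions $d^*\dashv d_*$ and $C\dashv\Gamma$ are Quillen equivalences, and $d^*$ and $C$ are mutually inverse on homotopy categories.*

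### Previous results

Parts (1)–(4) contain Theorems A–D of Stevenson [St], who assumes in B–D that $A$ and $B$ are $\infty$-categories. The two model structures were known to Joyal [Jo].

For arbitrary $A$ and $B$, the model structure in (2) was constructed by Campbell [Ca]. He observes that it corresponds to Cisinski's bicovariant model structure [Ci, Theorem 5.5.13]. Under this identification, (3) is Cisinski's comparison along the diagonal [Ci, §5.5].

When $A$ and $B$ are $\infty$-categories, equivalences between the associated $\infty$-categories are established in [AF]; see also [HMS, Appendix A] and [HHLN]. For the model-categorical statements (1) and (4), the only written arguments I know are those of [St].

### What is new

The contribution is the proofs of (1) and (4).

**Part (1).** The proof in [St] develops alternative generators for the anodyne maps, stability under exponentials, mapping spaces (using Joyal's lifting theorem) and accessibility of the weak equivalences. It then applies Smith's general existence theorem. We use Cisinski's general existence theorem instead, and check its hypotheses with one elementary lemma. The whole proof is §3.

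**Part (4).** The argument in [St] uses dominant maps, mapping simplices, smooth maps, two characterizations of bivariant equivalences, a comparison of geometric realizations, and part (3). We use none of these, and we do not use straightening. We also remove the hypothesis on $A$ and $B$, which appears to be new. Finally, the argument in [St] relies on two lemmas that are false as stated (see §7), so our proof also repairs that theorem.

Parts (2) and (3) follow quickly from the same tools, and we prove them in full. Those two proofs are close in spirit to [Ci, §5.5], and I claim no essential novelty for them. No result of [St] is used.

## 2. Standard tools

For a bifunctor $\otimes$, write $i\mathbin{\hat\otimes}j$ for the pushout-corner map of $i$ and $j$. A functor *inverts* a map if it sends it to a weak equivalence. A functor between presheaf categories is *cellular* if it preserves colimits and monomorphisms.

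**(T1) Cisinski's theorem** [Ci, Theorem 2.4.19]. In a presheaf category, let $\partial I=\{0\}\sqcup\{1\}\to I$ be a monomorphism from two copies of the terminal object. Let $\Sigma$ be a set of monomorphisms, and call the maps in its weak saturation *anodyne*. Suppose that

- (i) $i\mathbin{\hat\times}(\{e\}\to I)$ is anodyne for $e=0,1$ and all $i$ in a generating set of monomorphisms;
- (ii) $s\mathbin{\hat\times}(\partial I\to I)$ is anodyne for all $s\in\Sigma$.

Then there is a combinatorial model structure whose cofibrations are the monomorphisms and in which anodyne maps are weak equivalences. Its fibrant objects, and the fibrations between them, are characterized by the right lifting property against $\Sigma$. It is left proper because every object is cofibrant.

**(T2) Left Quillen functors.** A cellular functor between such model categories that inverts $\Sigma$ is left Quillen. Indeed, its right adjoint preserves fibrations between fibrant objects, which suffices by [JT, Proposition 7.15]. Since all objects are cofibrant, the functor preserves all weak equivalences.

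**(T3) Cell induction.** The *cells* of a slice category of simplicial or bisimplicial sets are its representable objects. Let $\theta\colon F\to G$ be a transformation of cellular functors from such a category to a model category as in (T1). If $\theta$ is a weak equivalence on all cells of dimension $\le r$, where $r\le\infty$, then it is one on all objects of dimension $\le r$. This is the usual induction over skeleta, using the gluing lemma (compare [Ci, Corollary 1.3.10]).

**(T4) Corners.** Let $\otimes$ be cellular in each variable, and let $h$ and $j\colon K\to K'$ be monomorphisms. If $h\otimes K$ and $h\otimes K'$ are weak equivalences, then so is $h\mathbin{\hat\otimes}j$. This follows by pushing out $h\otimes K$ and applying two-out-of-three.

**(T5) Anodyne maps of simplicial sets.** We use three elementary facts.

- If $i$ is left anodyne and $j$ is a monomorphism, then $i\mathbin{\hat\times}j$ is left anodyne [Lu, Corollary 2.1.2.7].
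- The inclusions $\{0\}\subset\Delta^n$ and $\{e\}\subset J$ are left anodyne, where $J$ is the nerve of the contractible groupoid on $\{0,1\}$. (For $\{0\}\subset J$, attach the simplices $01,010,0101,\dots$ along their $0$-th horns.)
- The spine inclusion $\Delta^{\{0,1\}}\cup\dots\cup\Delta^{\{n-1,n\}}\subset\Delta^n$ is inner anodyne [Jo, Proposition 2.13].

The covariant model structure on $\mathrm{sSet}_{/S}$ is the case of (T1) in which $I=S\times J$ and $\Sigma$ consists of the horns over $S$ with $k<n$.

## 3. The model structure for bifibrations

The following lemma records which outer horns occur when a prism is filled. Such decompositions are classical. Feller [Fe] also applies Cisinski's theorem to horns with a distinguished edge, for a different purpose.

Write $i=(i,0)$ and $i'=(i,1)$ for the vertices of $P=\Delta^n\times\Delta^1$.

**Lemma 1 (prisms).**

*(a) $P$ is obtained from $\partial\Delta^n\times\Delta^1\cup\Delta^n\times\{0\}$ by filling inner horns and one $0$-th horn with first edge $00'$.*

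*(b) Let $0\le k<n$. Then $P$ is obtained from $Q=\Lambda^n_k\times\Delta^1\cup\Delta^n\times\partial\Delta^1$ by filling inner horns and, only if $k=0$, some $0$-th horns with first edge $01$.*

*Proof.* The nondegenerate simplices of $P$ that project onto $[n]$ are
$$u_i=(0,\dots,i,i',\dots,n')\quad(0\le i\le n),$$
$$v_i=(0,\dots,i-1,i',\dots,n')\quad(0\le i\le n+1).$$
We have $u_i\setminus i=v_i$ and $u_i\setminus i'=v_{i+1}$. The two ends of the prism are $v_0$ and $v_{n+1}$.

To *attach $\sigma$ at the vertex $w$* is to fill the horn of $\sigma$ at $w$. This is a pushout when $\sigma\setminus w$ is the only missing facet of $\sigma$, and it adds exactly $\sigma$ and $\sigma\setminus w$.

(a) Attach $u_i$ at $i$, for $i=n,n-1,\dots,0$. Each step adds $u_i$ and $v_i$. The horn is inner unless $i=0$, and $u_0$ begins with $00'$.

(b) The simplices missing from $Q$ are those that meet both ends and project onto $[n]$ or onto $[n]\setminus k$. Each simplex of the second kind arises exactly once by deleting the vertex over $k$ from a member of the list
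$$v_i\quad(1\le i\le n,\ i\ne k+1),\qquad u_i\quad(i\neq k).$$
Every simplex whose projection omits some $j\ne k$ lies in $Q$. We can therefore proceed in three stages.

1. Attach each $v_i$ in the list at its vertex over $k$.
2. Attach $u_k$ at $k'$. Its facet $v_k$ is present, and this adds $v_{k+1}$.
3. Attach each $u_i$ in the list at its vertex over $k$. Its facets $v_i$ and $v_{i+1}$ are now present.

This exhausts $P$. Since $k<n$, the attaching vertex is never the last vertex of its simplex. It is the first vertex only in stages 1 and 3 with $k=0$. The simplex is then $v_i$ with $i\ge2$ or $u_i$ with $i\ge1$, so it begins with $01$. ∎

Reversing both factors gives the dual statements. In the dual of (a), one starts from the end $\Delta^n\times\{1\}$, and the outer horn is a last horn with last edge $nn'$. In the dual of (b), $0<k\le n$, and outer horns occur only for $k=n$. They are last horns with last edge $(n-1)'n'$.

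**Proof of Theorem (1).** Apply (T1) with $I=A\times B\times\Delta^1$ and $\Sigma$ the set of bivariant horns. The prisms that occur map to $A\times B$ through their projection to $\Delta^n$.

The edges $00'$ and $nn'$ therefore have degenerate image, so Lemma 1(a) and its dual give (i). The edges $01$ and $(n-1)'n'$ have the same images as the first and last edges of $\Delta^n$, so Lemma 1(b) and its dual give (ii). ∎

## 4. Two ways to recognize weak equivalences

Both lemmas in this section have duals, obtained by passing to opposite simplicial sets. For $\mathrm{Biv}$, this replaces $(A,B)$ by $(B^{op},A^{op})$.

**Lemma 2 (deformations).** *Let $K\subset M$ in $\mathrm{Biv}$. Let $H\colon M\times\Delta^1\to M$ be a simplicial map that is the identity on $M\times\{1\}$ and sends $M\times\{0\}\cup K\times\Delta^1$ into $K$. Suppose that each edge $H(\{v\}\times\Delta^1)$ has degenerate image in $B$. Then $K\to M$ is anodyne.*

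*Proof.* Regard $M\times\Delta^1$ as an object over $A\times B$ by means of $H$. The inclusion
$$M\times\{0\}\cup K\times\Delta^1\subset M\times\Delta^1$$
is anodyne: apply Lemma 1(a) to each nondegenerate simplex of $M$ outside $K$, in order of dimension. The map $K\to M$ is a retract of this inclusion, by the inclusion at $1$ followed by $H$. ∎

For example, contract $\Delta^m$ by $(i,0)\mapsto0$ and $(i,1)\mapsto i$. Lemma 2 shows that
$$\{0\}\times N\to\Delta^m\times N\ \text{ is anodyne whenever the map to }B\text{ factors through the projection to }N.\tag{$*$}$$

The next lemma is a variant of cancellation arguments in [JT, §3] and [St17].

**Lemma 3 (initial vertices).** *Let $F$ be a cellular functor from $\mathrm{sSet}_{/S}$ to a model category as in (T1). Suppose that $F$ inverts $\{0\}\subset\Delta^n$ for every simplex $\Delta^n\to S$. Then $F$ inverts every horn $\Lambda^n_k\subset\Delta^n$ over $S$ with $k<n$. It also inverts those with $k=n$ whose last edge is degenerate in $S$.*

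*Proof.* Call a subcomplex $K\subset\Delta^n$ containing $0$ *good* if $F$ inverts $\{0\}\subset K$. By two-out-of-three, $F$ inverts inclusions between good subcomplexes.

A union of $r\ge1$ faces containing $0$ is good, by induction on $r$. Indeed, for $r>1$ write it as $K\cup\sigma$, where $\sigma$ is one of the faces and both $K$ and $K\cap\sigma$ are unions of $r-1$ faces containing $0$. Then $F$ sends $K\cap\sigma\subset\sigma$ to a trivial cofibration, so it inverts the pushout $K\subset K\cup\sigma$.

We now show by induction on $n$ that the stated horns are good. The case $k=0$ has just been done.

If $n=k=1$, the edge is degenerate in $S$. Its two vertex inclusions then have a common retraction over $S$, and two-out-of-three applies.

If $n\ge2$ and $k>0$, let $U$ be the union of the facets $\partial_i\Delta^n$ with $i\ne0,k$. It is good. The inclusion $U\subset\Lambda^n_k$ is a pushout of $U\cap\partial_0\Delta^n\subset\partial_0\Delta^n$. The latter is the horn $\Lambda^{n-1}_{k-1}\subset\Delta^{n-1}$, with the same last edge, so $F$ inverts it by induction. Hence $\Lambda^n_k$ is good. ∎

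**The weak equivalences of $\mathrm{Biv}$.** These lemmas also show that our weak equivalences are the bivariant equivalences as defined in [St].

Let $f$ be a weak equivalence in $\mathrm{Biv}$. By $(*)$, so is $\Delta^n\times f$. By (T3), so is $K\times f$ for every simplicial set $K$. By $(*)$ and Lemma 3 with $S=\Delta^0$, the functor $K\mapsto K\times X$ inverts all horns, for each $X\in\mathrm{Biv}$. Hence $\mathrm{Biv}$ is a simplicial model category, by (T4).

All objects are cofibrant. So $f$ is a weak equivalence if and only if $\mathrm{map}_{A\times B}(f,X)$ is a homotopy equivalence of Kan complexes for every bifibration $X$ [Hi, §9.7]. This is the definition in [St].

## 5. The model structure for correspondences

We use Joyal's description of correspondences as bisimplicial sets [Jo, Chapter 7]. Write $(M\boxtimes N)_{m,n}=M_m\times N_n$. For a correspondence $Y$, put
$$Y_{m,n}=\mathrm{Hom}_{\Delta^1}(\Delta^n\star\Delta^m,Y).$$
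Restriction to the two factors makes this a bisimplicial set over $A\boxtimes B$. Conversely, a bisimplicial set over $A\boxtimes B$ determines a correspondence with
$$Y_r=B_r\sqcup A_r\sqcup\coprod_{n+1+m=r}Y_{m,n}.$$
We thus identify $\mathrm{Corr}$ with the category of bisimplicial sets over $A\boxtimes B$, that is, with presheaves on $\Delta_{/A}\times\Delta_{/B}$. The second formula shows that the forgetful functor to $\mathrm{sSet}$ preserves connected colimits, and that it preserves and reflects monomorphisms.

The terminal correspondence is $B\star A$. The inclusion $\mathrm{Corr}\to\mathrm{sSet}_{/B\star A}$ has a left adjoint $L$, which pushes out the two fibres along their maps to $B$ and $A$. In bisimplicial terms,
$$(LZ)_{m,n}=\mathrm{Hom}_{\Delta^1}(\Delta^n\star\Delta^m,Z).$$
So $L$ sees only the simplices that meet both fibres, and $L(N\star M)=M\boxtimes N$.

Write $b_n$ for $\partial\Delta^n\subset\Delta^n$ and $h^n_k$ for $\Lambda^n_k\subset\Delta^n$. Consider a simplex $\Delta^n\star\Delta^m\to B\star A$. Listing its facets shows that $L$ sends its horn at the vertex $k$ of $\Delta^n$ (for $n\geq1$), and its horn at the vertex $k$ of $\Delta^m$ (for $m\geq 1$), respectively to
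$$b_m\mathbin{\hat\boxtimes}h^n_k\qquad\text{and}\qquad h^m_k\mathbin{\hat\boxtimes}b_n.\tag{$**$}$$
The inner horns are exactly those of the first kind with $k>0$ and those of the second kind with $k<m$.

**Proof of Theorem (2).** Let $\Sigma$ consist of the maps $(**)$ that come from inner horns. Since $\boxtimes$ preserves colimits in each variable, $i\mathbin{\hat\boxtimes}j$ is anodyne whenever $i$ and $j$ are monomorphisms with $i$ left anodyne or $j$ right anodyne.

Take $I=(A\times J)\boxtimes B$. The monomorphisms are generated by the maps $b_m\mathbin{\hat\boxtimes}b_n$. The corner product of $i\mathbin{\hat\boxtimes}j$ with $\{e\}\to I$ or $\partial I\to I$ is $(i\mathbin{\hat\times}t)\mathbin{\hat\boxtimes}j$, where $t$ is $\{e\}\to J$ or $\{0,1\}\to J$. So (T5) gives both hypotheses of (T1).

The functor $L$ sends horns lying in a single fibre to isomorphisms. By adjunction, the maps with the right lifting property against $\Sigma$ are therefore the inner fibrations. This proves the first assertion.

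Now let $A$ and $B$ be $\infty$-categories. Then $B\star A$ is an $\infty$-category, and hence so is every fibrant $Y$. Conversely, an inner horn of $\Delta^n\star\Delta^m$ contains both factors. Any filler in $Y$ therefore lies over the prescribed simplex of $B\star A$. So $Y$ is fibrant if it is an $\infty$-category.

For the same reason, each map in $\Sigma$ is a pushout in $\mathrm{sSet}$ of an inner horn. Thus anodyne maps are categorical equivalences. By the small object argument and two-out-of-three, it remains to compare the two notions of weak equivalence for an inner fibration $f$ between fibrant correspondences.

Every equivalence in the target of $f$ lies in $A$ or $B$, where $f$ is the identity. So $f$ lifts equivalences, and is a fibration in the Joyal model structure [Lu, Corollary 2.4.6.5] as well as in ours. In either structure, it is a weak equivalence exactly when it is a trivial Kan fibration. ∎

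## 6. The Quillen equivalences

A *point* is an object $\Delta^0$ of $\mathrm{Cov}$ or $\mathrm{Biv}$, or an object $\Delta^0\boxtimes\Delta^0$ of $\mathrm{Corr}$, with any structure map.

**Lemma 4 (test objects).** *Let $\theta$ be a natural transformation between left Quillen functors among these three categories. Then $\theta$ is a weak equivalence on all objects in each of the following cases:*

*(a) the source category is $\mathrm{Cov}$ or $\mathrm{Corr}$, and $\theta$ is a weak equivalence on points;*

*(b) the source category is $\mathrm{Biv}$, and $\theta$ is a weak equivalence on points and on edges $\Delta^1\to A\times B$.*

*Proof.* By (T3), it suffices to treat cells. Both functors preserve weak equivalences.

In (a), every cell receives a weak equivalence from a point, namely $\{0\}\to\Delta^n$ or $\{0\}\boxtimes\{n\}\to\Delta^m\boxtimes\Delta^n$.

In (b), $\theta$ is a weak equivalence on all objects of dimension $\le1$, by (T3). Every cell of higher dimension receives a weak equivalence from its spine. ∎

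We will also use a criterion for a colimit-preserving functor $F$ from $\mathrm{sSet}_{/S}$ to a presheaf category to be cellular. Suppose that $F$ sends the faces of each $\Delta^n\to S$ to subobjects of $F\Delta^n$, with $F\sigma\cap F\tau=F(\sigma\cap\tau)$, including when $\sigma\cap\tau$ is empty. Then $F\partial\Delta^n$ is the union of the images of the facets, since both are obtained by gluing along pairwise intersections. Thus $F(b_n)$ is a monomorphism, and $F$ is cellular. We call this the *intersection criterion*.

The functors $a^*$ and $d^*$ are restrictions of presheaves along the evident functors from $\Delta_{/B^{op}\times A}$ and $\Delta_{/A\times B}$ to $\Delta_{/A}\times\Delta_{/B}$. They are therefore cellular and have adjoints on both sides. Directly from the definitions,
$$a^*(M\boxtimes N)=N^{op}\times M,\qquad a_!\Delta^n=\Delta^n\boxtimes(\Delta^n)^{op},\qquad d^*(M\boxtimes N)=M\times N.$$

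### Proof of Theorem (3)

By (T5), $a^*$ sends the generating anodyne maps to left anodyne maps. So it is left Quillen by (T2).

The functor $a_!$ is cellular by the intersection criterion. It sends $\{0\}\subset\Delta^n$ to $\{0\}\boxtimes\{0\}\subset\Delta^n\boxtimes(\Delta^n)^{op}$. This is anodyne, because $0$ is initial in the first factor and final in the second. By Lemma 3 and (T2), $a_!$ is left Quillen.

The unit $\mathrm{id}\to a^*a_!$ and the counit $a_!a^*\to\mathrm{id}$ are isomorphisms on points. By Lemma 4(a), they are weak equivalences on all objects. So both left Quillen functors induce equivalences of homotopy categories. ∎

### Proof of Theorem (4)

For $(p,q)\colon X\to A\times B$, regard $X\times\Delta^1$ as an object over $B\star A$, using $q$ over $0$ and $p$ over $1$. Put $CX=L(X\times\Delta^1)$.

A map $CX\to Y$ is a map $X\times\Delta^1\to Y$ over $\Delta^1$ that restricts to $q$ and $p$ on the ends. This is the same as a map $X\to\Gamma Y$ in $\mathrm{Biv}$, so $C\dashv\Gamma$. As a bisimplicial set, $CX$ is the total décalage of $X$:
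$$(CX)_{m,n}=\mathrm{Hom}(\Delta^n\star\Delta^m,X)=X_{n+1+m},$$
where $x$ lies over $(px|_{\Delta^m},\,qx|_{\Delta^n})$. In particular, $C$ is cellular.

**Step 1: $d^*$ is left Quillen.** For $N$ over $B$, the functor $-\times N\colon\mathrm{sSet}_{/A}\to\mathrm{Biv}$ inverts initial vertex inclusions, by $(*)$. By Lemma 3, it inverts $h^m_k$ for $k<m$. By (T4),
$$d^*(h^m_k\mathbin{\hat\boxtimes}b_n)=h^m_k\mathbin{\hat\times}b_n$$
is a weak equivalence. The other generators are dual, and (T2) applies.

**Step 2: $C$ is left Quillen.** Let $h=h^n_k$ be a bivariant horn. By duality, we may assume $k<n$. Since $L$ ignores simplices lying in one fibre, $Ch$ is the image under $L$ of the inclusion $Q\subset P$ of Lemma 1(b). It suffices to show that $L$ inverts each horn used there.

For the inner horns, this holds by construction. An outer horn occurs only when $k=0$. It is the $0$-th horn of a simplex that meets both ends and begins with the edge $01$. This edge is degenerate in $B$, because $h$ is bivariant. By $(**)$, $L$ sends the horn to a map $b_m\mathbin{\hat\boxtimes}h^r_0$, where $r\ge1$ and the first edge of $\Delta^r\to B$ is degenerate.

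For every $M$ over $A$, the functor $M\boxtimes-$ inverts final vertex inclusions, since these are right anodyne. By the dual of Lemma 3, it inverts $h^r_0$. By (T4), $b_m\mathbin{\hat\boxtimes}h^r_0$ is a weak equivalence. So (T2) applies to $C$.

**Step 3: $Cd^*\simeq\mathrm{id}$.** Define
$$(Cd^*Y)_{m,n}=Y_{n+1+m,\;n+1+m}\longrightarrow Y_{m,n}$$
by restricting to the last $m+1$ vertices in the first variable and to the first $n+1$ vertices in the second. This is a natural map $Cd^*Y\to Y$ over $A\boxtimes B$. It is an isomorphism on points, and hence a weak equivalence for all $Y$ by Lemma 4(a).

**Step 4: $d^*C\simeq\mathrm{id}$.** Let $T_n\subset\Delta^n\times\Delta^n$ be the nerve of the poset
$$\{(i,j)\in[n]\times[n]: i\ge j\}.$$
To a simplex $(\alpha,\beta)\colon\Delta^n\to A\times B$, assign $T_n$, mapped to $A\times B$ by $\alpha\times\beta$. This is functorial in the simplex, so it extends to a colimit-preserving functor $T\colon\mathrm{Biv}\to\mathrm{Biv}$. A face $\sigma$ goes to $T_n\cap(\sigma\times\sigma)$, so $T$ is cellular by the intersection criterion.

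The diagonal embeds $\Delta^n$ in $T_n$. An $r$-simplex of $d^*C\Delta^n$ is a chain
$$j_0\le\dots\le j_r\le i_0\le\dots\le i_r$$
in $[n]$, which we identify with the simplex $((i_0,j_0),\dots,(i_r,j_r))$ of $T_n$. Both embeddings lie over $A\times B$ and are natural in the simplex. They extend by colimits to natural transformations
$$\mathrm{id}\longrightarrow T\longleftarrow d^*C.$$

The homotopy $(j,j)\le(i,j)$ on $T_n$ goes from a retraction onto the diagonal to the identity. It fixes the diagonal and does not move the $B$-coordinate. By Lemma 2, $\Delta^n\to T_n$ is anodyne. By (T3), $X\to TX$ is a weak equivalence for all $X$. In particular, $T$ preserves weak equivalences, so it is left Quillen.

By Lemma 4(b), it remains to examine $d^*C\Delta^n\to T_n$ for $n=0$ and $n=1$. For $n=0$, it is an isomorphism. For $n=1$, the target is the $2$-simplex
$$(0,0)<(1,0)<(1,1).$$
The source consists of the simplices on which $j$ is constantly $0$ or $i$ is constantly $1$. So the map is the inner horn $\Lambda^2_1\subset\Delta^2$, which is a weak equivalence.

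Thus the left Quillen functors $d^*$ and $C$ induce mutually inverse equivalences of homotopy categories. Both are therefore Quillen equivalences. ∎

Two of the maps above have familiar antecedents. On $M\boxtimes N$, the map of Step 3 is induced by Joyal's comparison $N\diamond M\to N\star M$ between the two joins. The inclusion $d^*C\Delta^n\subset T_n$ appears in the gluing theory of Liu and Zheng [LZ]. Lemma 4 makes the known results about these maps unnecessary here.

## 7. A remark on the earlier argument

The proof of Theorem D in the arXiv version of [St] uses two assertions:

- the diagonal $\Delta^n\to\Delta^n\times\Delta^n$ over $A\times B$ is a bivariant equivalence (Lemma 4.29 there);
- the counit $d^*d_*X\to X$ is a trivial Kan fibration for every bifibration $X$ (Lemma 4.39 there).

Both fail for $A=B=\Delta^1$. Take $X=T_1\subset\Delta^1\times\Delta^1$. This is a bifibration. Horns of dimension at least $2$ lift because $X$ is the nerve of a full subposet. Bivariant horns of dimension $1$ lift because the condition $i\ge j$ is preserved by increasing $i$ or decreasing $j$.

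The diagonal edge lies in $X$, but the vertex $(0,1)$ does not. Hence $\mathrm{map}_{A\times B}(\Delta^1,X)$ is a point, while $\mathrm{map}_{A\times B}(\Delta^1\times\Delta^1,X)$ is empty. This contradicts the first assertion.

An edge of $d^*d_*X$ over the diagonal edge is a map $\Delta^1\times\Delta^1\to X$ over $A\times B$, and there is none. So the counit is not surjective, which contradicts the second assertion. By part (4) of the Theorem, the counit is nevertheless a weak equivalence for every bifibration.
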